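# Convergence without Optimization: An Adaptive Generator Coordinate Inspired Method with an Optimal Rotation Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adaptive generator coordinate inspired method (ADAPT-GCIM) builds a non-orthogonal basis from fixed-angle unitary coupled cluster (UCC) rotations, but its convergence rests on numerical evidence. We replace its selection rule by a gradient of the accumulated Schrödinger residual and prove convergence for every gapped Hamiltonian and every reference that overlaps the ground state. For one-norm $\lambda$, gap $\Delta$ and overlap $\gamma$, energy error $\epsilon$ is reached with $O(\lambda^2/(\Delta\epsilon))+\tilde O(\lambda^2/(\gamma^2\Delta^2))$ rotations, independently of the number of Hamiltonian terms. The leading term is smaller by a factor $\|H\|/(\gamma^2\Delta)$ than the bound that follows from randomized Krylov theory. It is also optimal: in the worst case, no wave function built from single and double excitations does better by more than a constant factor, even with globally optimized angles. The guarantee survives shot noise and requires no inversion of an overlap matrix.

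---

Ground states of strongly correlated molecules are a principal target of quantum computing, and hybrid algorithms try to represent them with few gates. The adaptive variational quantum eigensolver (ADAPT-VQE) [1] appends one operator from a pool at a time and reoptimizes all angles. Zheng, Peng, Li, Yang and Kowalski [2] removed this optimization. Their ADAPT-GCIM fixes the angles, uses products of the selected rotations as generating functions, and solves a generalized eigenvalue problem. They prove that a subspace containing a whole VQE ansatz gives an energy no higher than the VQE minimum. Their construction of such a subspace takes $2^K$ functions for $K$ rotations, however. The practical basis of linear size performs well numerically [2, 3] but comes with no error bound.

Recent convergence theorems for ADAPT-VQE assume that the pool gradients remain large enough along the trajectory [4, 5]. Bounds in terms of gap and overlap exist for steps along the full Riemannian gradient [6], which are not pool rotations. Quantum Krylov methods need only a gap and an overlap [7, 8], but each Trotter step contains every Hamiltonian term. The randomized qDRIFT compiler [9] removes that cost [10, 11]. The energy bound proved for it in Ref. [11] decays as the inverse square root of the number of rotations. Concentration bounds [12] give a better estimate, derived below, which still carries a factor $\|H\|/(\gamma^2\Delta)$. Little can be gained from a better general-purpose compiler, since the composite Trotter–qDRIFT scheme [13] is essentially optimal for worst-case time evolution [14].

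In this study, we construct a fixed-angle, gradient-selected GCIM that removes this factor, and we prove a matching lower bound. Several ingredients are borrowed. Randomized phase estimation exploits the fact that an averaged rotation is a function of $H$ [15, 16], and time windows come from filter diagonalization [17]. Our selection argument is that of greedy convex approximation and herding [18], and measured gradients have previously been used to build product formulas [19]. The $1/K$ law has classical analogues in streaming eigenvector estimation and iterate averaging [20]. The new elements are a residual estimate in which errors cost $\Delta$ in place of $\|H\|$, the selection rule built on it, and the resulting tight bounds.

## Results

### Comparison between two error estimates: state error vs. accumulated residual

We write the Hamiltonian as

$$H=\sum_{\mu=1}^{L}h_\mu P_\mu,\qquad h_\mu>0,\quad P_\mu=P_\mu^\dagger,\quad P_\mu^2=1,\quad \lambda=\sum_\mu h_\mu, \tag{1}$$

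and use the pool $G_\mu=e^{-i\theta P_\mu}$. The $P_\mu$ may be Pauli strings or number-conserving reflections built from single and double excitations. In the second case, three spectator spin orbitals allow each $G_\mu$ to be realized by a constant number of ordinary real UCC rotations (Appendix F).

Let $E_0$ be the ground-state energy in a sector preserved by the pool, and let $\Pi_0$ project onto its eigenspace. We assume known bounds $\Delta\le\lambda$ and $\gamma>0$ such that all other levels are at least $E_0+\Delta$ and the reference $\phi$ satisfies $\|\Pi_0\phi\|\ge\gamma$. The target error is $\epsilon\le\Delta$. We write $\mathcal E(x)=\langle x|H|x\rangle/\langle x|x\rangle$ and $\mathcal L=\ln(4\lambda/(\gamma\epsilon))$, and $\tilde O$ hides powers of $\mathcal L$.

Known results combine as follows. A spectral filter needs evolution times $t=\tilde O(1/\Delta)$ [7], and $K$ random rotations reproduce an evolved state with squared error $O(\lambda^2t^2/K)$ [12]. The error vector may carry energy $2\|H\|$, while the filtered state has squared norm about $\gamma^2$. This gives $K=\tilde O(\|H\|\lambda^2/(\gamma^2\Delta^2\epsilon))$.

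That estimate ignores a feature of the ADAPT-GCIM basis: its product states are successive *prefixes of one circuit*. An error made by one rotation is propagated by all later ones, so the linear combination filters the error as well as the reference. **Lemma 1** (Appendix A) makes this precise. If the accumulated residual of the discrete Schrödinger equation stays below $\rho$, it contributes only $O(\Delta\rho^2/\gamma^2)$ to the energy. Operators should therefore be selected to keep this residual small.

### Selection of generating functions by the residual gradient

A *sweep* starts from a normalized reference $\Phi$ and grows $R$ chains of $D$ rotations with a common angle $\theta$. Its $K=RD$ iterations produce $K+1$ generating functions,

$$\psi_{c,0}=\Phi,\qquad \psi_{c,k+1}=G_{\mu(c,k)}\psi_{c,k}.$$

Since $E_0$ is unknown, the sweep uses a finite set $\mathcal W\subset[-\lambda,\lambda]$ of trial energies. For each $\omega\in\mathcal W$, put $z_\omega=\cos\theta-i(\omega/\lambda)\sin\theta$ and keep a residual $r(\omega)$, initially zero. Appending $G_\mu$ to $\psi_{c,k}$ changes the residual by

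$$d_\mu(\omega)=-\frac{i\sin\theta}{R}\,z_\omega^{-k-1}\Big(P_\mu-\frac H\lambda\Big)\psi_{c,k}. \tag{2}$$

With $\|r\|_p=(\sum_\omega\|r(\omega)\|^p)^{1/p}$, the derivative of $\frac12\|r\|_p^2$ in this direction is

$$g_\mu=\sum_{\omega\in\mathcal W}\Big(\frac{\|r(\omega)\|}{\|r\|_p}\Big)^{p-2}\operatorname{Re}\langle r(\omega)|d_\mu(\omega)\rangle, \tag{3}$$

where $g_\mu=0$ if $r=0$. For each $k=0,\dots,D-1$, and within it for each $c=1,\dots,R$, one iteration does the following:

- Select the operator with the smallest $g_\mu$.
- Add $\psi_{c,k+1}=G_\mu\psi_{c,k}$ to the basis.
- Replace $r$ by $r+d_\mu$.

The residual is stored as a list of circuit labels and coefficients, and Eq. (3) is measured by Hadamard tests. Equation (1) gives $\sum_\mu h_\mu g_\mu=0$, so some operator always has $g_\mu\le0$. The proof uses nothing more, and vanishing gradients cannot stall the method.

The subspace contains the explicit vectors

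$$x_\omega=\frac1R\sum_{c,k}w_k\,z_\omega^{-k}\,\psi_{c,k}, \tag{4}$$

with fixed weights $w_k$ given in Methods. By **Theorem 1** (Appendix B), one of them has energy error at most $\epsilon$ after $K=\tilde O(\lambda^2/(\gamma^2\Delta\epsilon))$ iterations. The lowest generalized eigenvalue therefore satisfies

$$E_0\le E_{\rm GCIM}\le E_0+\epsilon\le E_{\rm VQE}+\epsilon$$

for every VQE ansatz in the sector. Thus $K+1$ generating functions recover, up to $\epsilon$, the comparison that Ref. [2] obtains from an exponential basis.

### The scaling of the number of rotations: matching upper and lower bounds

One restart removes the overlap and all logarithms from the leading term. A coarse sweep supplies an improved reference and an estimate of $E_0$. A second sweep applies its rotations to that whole reference and needs only one trial energy. **Theorem 2** (Appendix B) gives the total count

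$$K=O\!\left(\frac{\lambda^2}{\Delta\epsilon}+\frac{\lambda^2\mathcal L^3}{\gamma^2\Delta^2}\right). \tag{5}$$

The normalized wave function is a combination of at most $(K+1)^2$ ordered subproducts of these rotations. Each contains $O(\lambda^2\mathcal L^2/\Delta^2)$ rotations. The *coefficient norm*, meaning the sum of the magnitudes of the coefficients, is at most $32/\gamma$.

**Theorem 3** (Appendix C) gives Hamiltonians with $\gamma^2\ge1/2$ on which any wave function made from $K$ single and double excitation operators has error at least $\lambda^2/(192\Delta K)$. It permits arbitrary angles, repetitions and linear combinations, so it covers VQE, ADAPT-VQE and the full exponential GCIM basis. Equation (5) is therefore worst-case optimal up to a constant whenever $\epsilon\le\gamma^2\Delta/\mathcal L^3$. At constant overlap and bounded coefficient norm, the circuit length is also optimal up to logarithms.

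A fixed molecule has finitely many terms, and at high accuracy it pays to apply the largest ones deterministically. Order the $h_\mu$ decreasingly and let $\lambda_\ell=\sum_{\mu>\ell}h_\mu$. For any $0\le\ell\le L$ and fixed integer $\nu\ge1$, **Theorem 4** (Appendix D) gives a randomized construction with

$$K=O_\nu\!\left(\frac{\lambda_\ell^2}{\Delta\epsilon}+\frac{\lambda_\ell^2\mathcal L^2}{\gamma^2\Delta^2}+(\ell+1)\frac\lambda\Delta\Big(\frac{\lambda}{\gamma\epsilon}\Big)^{1/\nu}\right). \tag{6}$$

The choice $\ell=L$ recovers the high-order Trotter scaling. If $h_\mu=O(\mu^{-a})$ with $a>1$, choosing $\ell\approx\epsilon^{-1/(2a-1)}$ brings the exponent of $1/\epsilon$ arbitrarily close to $1/(2a-1)$, uniformly in $L$. Theorem 3 shows that this exponent is optimal as well.

**Table 1.** Rotations that specify a variational wave function, at leading order in $1/\epsilon$, for bounds independent of $L$.

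| Construction | Rotations |
|---|---|
| ADAPT-GCIM [2] | no bound |
| qDRIFT Krylov bound [11] | proportional to $\epsilon^{-2}$ |
| Refs. [7] and [12] combined | $\tilde O(\lVert H\rVert\lambda^2/(\gamma^2\Delta^2\epsilon))$ |
| One sweep | $\tilde O(\lambda^2/(\gamma^2\Delta\epsilon))$ |
| Two sweeps | $O(\lambda^2/(\Delta\epsilon))$ |
| Lower bound | $\Omega(\lambda^2/(\Delta\epsilon))$ |

### Measurement cost

The deterministic statements assume exact matrix elements. With finite sampling, one can draw a few candidates with probabilities $h_\mu/\lambda$ and keep the one with the smallest estimated gradient. **Theorem 5** (Appendix E) uses a single candidate in the first sweep and any number in the second. Equation (5) then holds with probability $0.9$, however few shots are spent on each gradient. The energy evaluations require

$$O\!\left(\frac{\lambda^2}{\gamma^4}\Big(\frac1{\epsilon^2}+\frac{\mathcal L^3}{\Delta^2}\Big)\right) \tag{7}$$

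shots in total. Unlike the entry-by-entry evaluation in Ref. [2], this count has no factor of the squared basis size, because Eq. (4) is sampled directly.

## Discussion

Optimization of angles cannot improve the worst-case convergence rate of an excitation-based ansatz. One angle per sweep and a fixed linear window already attain it. The explicit window also avoids the ill-conditioned overlap matrix, and the iteration count replaces a heuristic termination test.

The results have several limits. They concern a modified algorithm and do not show that the $\pi/4$ rule of Ref. [2] converges. The constants are large and unoptimized, no simulations were performed, and gate noise is not treated. Gradient selection makes the guarantee deterministic, but we prove no better rate for it than for random selection. Optimality refers to the size of an explicit variational wave function. If only an energy or an expectation value is wanted, algorithms that redraw the circuit at every shot can have lower total cost [15, 16, 21]. Whether the factor $\gamma^{-2}$ in the second term of Eq. (5) can be reduced remains open.

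## Methods

A sweep with overlap bound $\gamma$, accuracy $\eta\le\Delta$ and trial set $\mathcal W$ uses

$$q=\Big\lceil\log_2\Big(\frac8\gamma\sqrt{\frac\Delta\eta}\Big)\Big\rceil,\quad m=\Big\lceil\frac{50q\lambda^2}{\Delta^2}\Big\rceil,\quad D=2qm,\quad \sin\theta=\frac{5\lambda}{m\Delta}. \tag{8}$$

Set $p=2+2\lceil\ln|\mathcal W|\rceil$ and $\kappa=(p-1)|\mathcal W|^{2/p}\le e(p-1)$. The count $K=RD$ is the least multiple of $D$ with

$$K\ge1600\,\kappa F\frac{\lambda^2}{\Delta^2},\qquad F=\frac{16}{\gamma^2}\max\Big\{q^2,\frac\Delta\eta\Big\}. \tag{9}$$

The weights are defined by

$$\sum_kw_kt^k=\beta_{qm}(t)\,\beta_m(t)^q,\qquad \beta_n(t)=\frac{1+t+\dots+t^{n-1}}n. \tag{10}$$

They are nonnegative, sum to one, and vanish for $k\ge D$. The *full grid* is a coarsest uniform grid on $[-\lambda,\lambda]$, including the endpoints, with spacing at most $\Delta/(80q)$.

For the two-sweep method, let $q_2=\lceil\log_2(16\sqrt{\Delta/\epsilon})\rceil$ and $\eta_1=\Delta/(320q_2)$.

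1. Sweep from $\phi$ with overlap bound $\gamma$, accuracy $\eta_1$ and the full grid. Among the $x_\omega$ with $\|x_\omega\|\ge\gamma/2$, normalize the one of lowest energy and call it $\Phi_1$.
2. Sweep from $\Phi_1$ with overlap bound $1/2$, accuracy $\epsilon$ and $\mathcal W=\{\mathcal E(\Phi_1)\}$. Return the normalized vector (4).

## Appendix A: Filtering the residual of a chain

**Lemma 1.** Let $q,m$ be positive integers, $D=2qm$, and $|\omega-E_0|\le\Delta/(160q)$. Let $U=u(H)$, where every eigenvalue $E$ of $H$ satisfies

$$\frac{5|E-\omega|}{m\Delta}\le|u(E)-1|\le\frac{10|E-\omega|}{m\Delta}. \tag{A1}$$

Let $y_0,\dots,y_D$ satisfy $\|y_k\|\le2$ and $\|\Pi_0y_0\|\ge\gamma$. Define $\xi_k=y_{k+1}-Uy_k$, $r_k=\sum_{j<k}\xi_j$ and $\rho=\max_{k\le D}\|r_k\|$. If $\rho\le\gamma/4$, then $x=\sum_kw_ky_k$ obeys

$$\|x\|\ge\frac\gamma2,\qquad \mathcal E(x)-E_0\le\frac{4\Delta}{\gamma^2}\Big(2^{1-q}+\frac\rho q\Big)^2. \tag{A2}$$

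In particular, with $q$ and $F$ as in Eqs. (8) and (9), the condition $\rho\le q/\sqrt F$ implies $\|x\|\ge\gamma/2$ and $\mathcal E(x)-E_0\le\eta$.

**Proof.** Summing the definition of $\xi_k$ gives

$$y_k-y_0=(U-1)\sum_{j<k}y_j+r_k.$$

Put $a=\|\Pi_0y_0\|$ and $\delta=\max_k\|\Pi_0(y_k-y_0)\|$. By (A1), $D|u(E_0)-1|\le1/8$. Hence $\delta\le(a+\delta)/8+a/4$, so $\delta\le3a/7$. Since $x$ is a convex combination of the $y_k$, we get $\|\Pi_0x\|\ge4a/7\ge\gamma/2$.

For an excited level, $|E-\omega|\ge\frac45(E-E_0)$, and therefore

$$\frac m4|u(E)-1|\ge\frac{E-E_0}\Delta\ge1. \tag{A3}$$

Let $Q=1-\Pi_0$, and apply the factors of Eq. (10) one at a time:

$$x^{(0)}_k=\frac1{qm}\sum_{l=0}^{qm-1}Qy_{k+l},\qquad x^{(j)}_k=\frac1m\sum_{l=0}^{m-1}x^{(j-1)}_{k+l}.$$

At level $j=0,\dots,q$ the index range is $0\le k\le(q-j)m$, and $x^{(q)}_0=Qx$. Define $\xi^{(j)}_k$ from $Q\xi_k$ by the same averages. Then $\xi^{(0)}_k=Q(r_{k+qm}-r_k)/(qm)$, so $\|\xi_k^{(j)}\|\le2\rho/(qm)$ at every level.

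Averaging preserves the recursion $x^{(j)}_{k+1}=Ux^{(j)}_k+\xi^{(j)}_k$. Telescoping it at level $j-1$ yields

$$(U-1)x^{(j)}_k=\frac{x^{(j-1)}_{k+m}-x^{(j-1)}_k}m-\xi^{(j)}_k.$$

Let $a_j=\max_k\|x_k^{(j)}\|$ and $b_j=\frac m4\max_k\|(U-1)x_k^{(j)}\|$. This identity and (A3) give

$$a_j\le b_j\le\frac{a_{j-1}}2+\frac\rho{2q}.$$

As $a_0\le2$, it follows that $b_q\le2^{1-q}+\rho/q$. By (A3) again, $\|(H-E_0)x\|\le\Delta b_q$. The operator inequality $H-E_0\le(H-E_0)^2/\Delta$ and the bound $\|x\|\ge\gamma/2$ now prove (A2).

Finally, $\rho\le q/\sqrt F$ implies both $\rho\le\gamma/4$ and $\rho/q\le\frac\gamma4\sqrt{\eta/\Delta}$, while Eq. (8) gives $2^{1-q}\le\frac\gamma4\sqrt{\eta/\Delta}$. ∎

## Appendix B: Convergence of the adaptive selection

**Theorem 1.** Suppose $\omega\in\mathcal W$ satisfies $|\omega-E_0|\le\Delta/(160q)$, and every iteration selects an operator with $g_\mu\le0$. Then $\|x_\omega\|\ge\gamma/2$ and $\mathcal E(x_\omega)\le E_0+\eta$. The coefficient norm in Eq. (4) is at most 2 for every trial energy. The full grid always contains a suitable $\omega$, and with $\eta=\epsilon$ it gives $K=\tilde O(\lambda^2/(\gamma^2\Delta\epsilon))$.

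**Proof.** Write $s=\sin\theta$. Equation (8) gives $Ds^2\le1$. For every trial energy, $1-s^2\le|z_\omega|^2\le1$, so Bernoulli's inequality gives

$$1\le|z_\omega|^{-k}\le(1-Ds^2/2)^{-1}\le2\qquad(k\le D).$$

This bounds the coefficient norm. It also shows that

$$\|d_\mu(\omega)\|\le\sigma:=\frac{4s}R=\frac{40q\lambda}{\Delta K}.$$

Next we verify the standard smoothness inequality

$$\|r+d_\mu\|_p^2\le\|r\|_p^2+2g_\mu+\kappa\sigma^2. \tag{B1}$$

Put $f(t)=\|r+td_\mu\|_p^p$, which is a polynomial because $p$ is even. Differentiation and Hölder's inequality give

$$f''\le p(p-1)\sum_\omega\|r(\omega)+td_\mu(\omega)\|^{p-2}\|d_\mu(\omega)\|^2\le p(p-1)f^{1-2/p}\|d_\mu\|_p^2.$$

If $f$ has no real zero, then

$$(f^{2/p})''\le\tfrac2pf^{2/p-1}f''\le2(p-1)\|d_\mu\|_p^2\le2\kappa\sigma^2.$$

If $f(t_0)=0$, then $f^{2/p}=(t-t_0)^2\|d_\mu\|_p^2$ and the same bound holds. Taylor's formula with $(f^{2/p})'(0)=2g_\mu$ proves (B1).

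Since every selected $g_\mu$ is nonpositive, throughout the sweep

$$\|r(\omega)\|\le\|r\|_p\le\sigma\sqrt{\kappa K}=\frac{40q\lambda}\Delta\sqrt{\frac\kappa K}\le\frac q{\sqrt F}. \tag{B2}$$

Now set

$$y_k=\frac{z_\omega^{-k}}R\sum_c\psi_{c,k},\qquad U=z_\omega^{-1}\Big(\cos\theta-is\frac H\lambda\Big).$$

Then $\|y_k\|\le2$ and $|u(E)-1|=5|E-\omega|/(m\Delta|z_\omega|)$, so (A1) holds. Because $G_\mu=\cos\theta-isP_\mu$, the vector $y_{k+1}-Uy_k$ is the sum of the increments (2) selected at step $k$. The $r_k$ of Lemma 1 are thus values taken by $r(\omega)$, and (B2) allows us to apply that lemma.

For the full grid and $\eta=\epsilon$, we have $|\mathcal W|=O(q\lambda/\Delta)$ and $q,\kappa=O(\mathcal L)$. The count follows from Eq. (9). ∎

**Theorem 2.** The two-sweep method returns a state of energy at most $E_0+\epsilon$ using the number of rotations in Eq. (5). The state has coefficient norm at most $32/\gamma$ over circuits of $O(\lambda^2\mathcal L^2/\Delta^2)$ rotations applied to $\phi$.

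**Proof.** By Theorem 1, $\Phi_1$ exists and $\mathcal E(\Phi_1)-E_0\le\eta_1$. Hence $\|\Pi_0\Phi_1\|^2\ge1-\eta_1/\Delta\ge1/4$, and $\mathcal E(\Phi_1)$ is within $\Delta/(160q_2)$ of $E_0$. Theorem 1 therefore applies to the second sweep and gives the energy bound.

In the first sweep, $q,\kappa=O(\mathcal L)$ and $F=O(\mathcal L^2/\gamma^2)$. In the second, $\kappa=1$ and $F=O(\Delta/\epsilon)$, because $q_2^2=O(\Delta/\epsilon)$. In both, $D=O(q^2\lambda^2/\Delta^2)$, so rounding $K$ up to a multiple of $D$ costs at most a constant factor. This proves Eq. (5).

Each circuit is a prefix from the first sweep followed by a prefix from the second, which bounds its length. The coefficient norms multiply to at most $\frac2{\gamma/2}\cdot\frac2{1/4}=32/\gamma$. ∎

## Appendix C: Lower bounds from a pair model

Call an operator *elementary* if it conserves electron number and changes the occupations of at most four spatial orbitals. This includes all generalized UCC single and double generators, spin-adapted or not, the reflections of Appendix F, and their exponentials at any angle. Counting untouched terms is also the starting point of the simulation lower bounds in Refs. [12, 14].

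Take two electrons in spatial orbitals $0,\dots,n$. With $b_j^\dagger=a_{j\uparrow}^\dagger a_{j\downarrow}^\dagger$, define

$$H=-\Delta\,b_0^\dagger b_0+\sum_{j=1}^nv_j(b_j^\dagger b_0+b_0^\dagger b_j),\qquad \phi=b_0^\dagger|{\rm vac}\rangle,$$

where $v_1\ge\dots\ge v_n>0$ and $v^2=\sum_jv_j^2\le2\Delta^2$.

**Theorem 3.** This model has gap at least $\Delta$, squared overlap at least $1/2$, and one-norm at most $\Delta+\sum_jv_j$. Let $\Psi$ be any nonzero linear combination of products, applied to $\phi$, of $K$ fixed elementary operators and their exponentials. Then

$$\mathcal E(\Psi)-E_0\ge\frac1{3\Delta}\sum_{j>4K}v_j^2. \tag{C1}$$

For every $\lambda\ge4\Delta$, the following also hold.

(i) For each $K\ge\lambda^2/(64\Delta^2)$, some model of one-norm at most $\lambda$ forces $\mathcal E(\Psi)-E_0\ge\lambda^2/(192\Delta K)$.

(ii) Some model of one-norm at most $\lambda$ has the following property. If a normalized state has error at most $\Delta/2$ and coefficient norm $\Gamma$ over circuits of at most $D$ elementary unitaries, then $D\ge\lambda^2/(2048\,\Gamma^2\Delta^2)$.

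**Proof.** Let $\chi=v^{-1}\sum_jv_jb_j^\dagger|{\rm vac}\rangle$. In the two-electron sector,

$$H=-\Delta|\phi\rangle\langle\phi|+v\big(|\chi\rangle\langle\phi|+|\phi\rangle\langle\chi|\big).$$

Its only negative eigenvalue is $e(v)=-\frac12(\Delta+\sqrt{\Delta^2+4v^2})\le-\Delta$. The squared overlap is $\frac12(1+\Delta/\sqrt{\Delta^2+4v^2})$. The one-norm follows from the decomposition in Appendix F.

Apart from orbital 0, the state $\Psi$ can occupy only a set $S$ of at most $4K$ orbitals. Its energy is thus at least $e(v_S)$, where $v_S^2=\sum_{j\in S}v_j^2$. Equation (C1) follows from

$$e(v_S)-e(v)=\frac{2(v^2-v_S^2)}{\sqrt{\Delta^2+4v^2}+\sqrt{\Delta^2+4v_S^2}}\ge\frac{v^2-v_S^2}{3\Delta}.$$

For (i), take $n=8K$ and $v_j=\lambda/(16K)$. Then $v^2=\lambda^2/(32K)\le2\Delta^2$, and the sum in (C1) is $\lambda^2/(64K)$.

For (ii), take $n=\lfloor\lambda^2/(8\Delta^2)\rfloor\ge\lambda^2/(16\Delta^2)$ and $v_j=\Delta\sqrt{2/n}$, so that $E_0=-2\Delta$. A normalized state has energy at least $-\Delta-2\sqrt2\,\Delta|\langle\chi|\Psi\rangle|$. Error at most $\Delta/2$ therefore requires $|\langle\chi|\Psi\rangle|^2\ge1/32$. Each circuit state has overlap at most $\sqrt{4D/n}$ with $\chi$, so $4\Gamma^2D/n\ge1/32$. ∎

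Taking $v_j\propto j^{-a}$ and $n=8K$ in (C1) gives error $\Omega(K^{1-2a})$, which is the power-law lower bound quoted in Results.

## Appendix D: Deterministic treatment of the large terms

We use the following property of the Suzuki formula of order $2\nu$ [22]. Suppose Hermitian summands have norms adding to at most $\lambda$, and $\lambda\tau\le1$. The formula contains $\Upsilon=2\cdot5^{\nu-1}$ exponentials of each summand, with times of magnitude at most $\tau$, and differs from $e^{-i\tau H}$ by at most $C_\nu(\lambda\tau)^{2\nu+1}$ in norm.

Following Ref. [13], apply it to $h_1P_1,\dots,h_\ell P_\ell$ and $H'=\sum_{\mu>\ell}h_\mu P_\mu$. Replace each $e^{-itH'}$ by $M$ independent rotations $e^{-it\lambda_\ell P_\mu/M}$, with $\mu>\ell$ drawn with probability $h_\mu/\lambda_\ell$. These factors are absent if $\ell=L$. Call the resulting random unitary $V$.

A *composite sweep* takes $\tau=10/(m\Delta)$ and $D=2qm$ independent copies $V_k$. It keeps $q$ and $F$ from Methods, while $m$ and $M$ are chosen below. Its vectors are

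$$y_k=e^{i\omega\tau k}V_{k-1}\cdots V_0\Phi,\qquad x_\omega=\sum_kw_ky_k.$$

**Theorem 4.** With composite sweeps, the two-sweep method reaches error $\epsilon$ with probability at least $0.95$ using the number of rotations in Eq. (6).

**Proof.** Fix a trial energy with $|\omega-E_0|\le\Delta/(160q)$ and take $m\ge10\lambda/\Delta$. Then $|\tau(E-\omega)|\le2$, so $U=e^{-i\tau(H-\omega)}$ satisfies (A1).

Let $\theta_0=\tau\lambda_\ell/M$. The mean of each random rotation and the unitary $e^{-itH'/M}$ are both within $\theta_0^2/2$ of $1-itH'/M$. By independence, $\mathbb EV$ is within $\Upsilon M\theta_0^2$ of the Suzuki unitary. For a unit vector $y$, it follows that

$$\mathbb E\|(V-\mathbb EV)y\|^2=1-\|(\mathbb EV)y\|^2\le2\Upsilon M\theta_0^2.$$

Split $\xi_k=e^{i\omega\tau}(V_k-e^{-i\tau H})y_k$ into its conditional mean and a martingale difference. Put

$$\zeta=D\Upsilon M\theta_0^2=\frac{(20\Upsilon q\lambda_\ell/\Delta)^2}{D\Upsilon M}.$$

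The martingale has final mean squared norm at most $2\zeta$. Doob's maximal inequality shows that, with probability at least $39/40$,

$$\rho\le\sqrt{80\zeta}+\zeta+20C_\nu\frac{q\lambda}\Delta(\lambda\tau)^{2\nu}.$$

The last term is at most $q/(2\sqrt F)$ for some $m=O_\nu\big((\lambda/\Delta)(F\lambda^2/\Delta^2)^{1/(4\nu)}\big)$. Since $q/\sqrt F\le1/4$, the first two terms sum to at most $q/(2\sqrt F)$ once $\zeta\le q^2/(400F)$. This holds for some $M$ with $D\Upsilon M=O_\nu(F\lambda_\ell^2/\Delta^2+D)$.

Lemma 1 now applies, and the sweep uses $D\Upsilon(\ell+M)$ rotations. Combine two sweeps as in Theorem 2, where $F=O(\mathcal L^2/\gamma^2)$ and $F=O(\Delta/\epsilon)$, respectively. In both cases $q(F\lambda^2/\Delta^2)^{1/(4\nu)}=O_\nu((\lambda/(\gamma\epsilon))^{1/\nu})$, which gives Eq. (6). ∎

## Appendix E: Selection and energy evaluation with finitely many shots

Suppose two vectors are expanded in circuit states with coefficient norms $\Gamma$ and $\Gamma'$. Draw one term from each in proportion to its magnitude, and run a Hadamard test that includes their relative phase. The outcome is $\pm1$, and its mean is the real part of the inner product divided by $\Gamma\Gamma'$.

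The *sampled rule* draws $t\ge1$ independent candidates with probabilities $h_\mu/\lambda$. It spends $N\ge0$ such shots on each $g_\mu$ and selects the smallest sum of outcomes, breaking ties at random.

**Theorem 5.** Multiply the lower bound on $K$ in Eq. (9) by 40. Use the sampled rule with $t=1$, $N=0$ in the first sweep and any $t,N$ in the second. With probability at least $0.9$, the procedure below returns a state of energy at most $E_0+\epsilon$ and estimates that energy within $\epsilon$. The energy evaluations use the number of shots in Eq. (7).

**Proof.** We first show that the selected gradient has nonpositive conditional mean. For $t=1$, this is the identity $\sum_\mu h_\mu g_\mu=0$.

In the second sweep, $g_\mu=\operatorname{Re}\langle r|d_\mu\rangle$. Expand $P_\mu-H/\lambda$ without cancelling terms, so that the coefficient norms do not depend on $\mu$. The normalization of $\Phi_1$ is a common positive factor and need not be known. The number of $+1$ outcomes is then binomial, with success probability increasing in $g_\mu$. Consequently the probability $f(g)$ that a candidate with gradient $g$ beats $t-1$ independent rivals is nonincreasing in $g$. Since $(f(g)-f(0))g\le0$,

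$$\mathbb E\,g_{\rm selected}=t\sum_\mu\frac{h_\mu}\lambda f(g_\mu)g_\mu\le tf(0)\sum_\mu\frac{h_\mu}\lambda g_\mu=0.$$

By (B1), the quantity $\|r\|_p^2+(K-j)\kappa\sigma^2$ after $j$ iterations is a nonnegative supermartingale. Ville's inequality keeps it below $40K\kappa\sigma^2$ with probability at least $39/40$. With the enlarged $K$, the bound $\|r(\omega)\|\le q/\sqrt F$ holds, and so do the conclusions of Theorem 1.

After the first sweep, estimate $S_\omega=\langle x_\omega|x_\omega\rangle$ within $a=\gamma^2\eta_1/(16\lambda)$ and $H_\omega=\langle x_\omega|H|x_\omega\rangle$ within $\lambda a$. To do so, sample circuit labels with probabilities $w_k/R$ and terms with probabilities $h_\mu/\lambda$, and measure real and imaginary parts. The bounded factors $z_\omega^{-k}$ are applied classically, so the same shots serve all $\omega$. Hoeffding's inequality and a union bound give failure probability at most $1/40$ with $O(a^{-2}\ln(2|\mathcal W|))$ shots.

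Retain the trial energies whose estimates satisfy $\hat S_\omega\ge3\gamma^2/16$. These include the one supplied by Theorem 1. Each retained vector has $S_\omega\ge\gamma^2/8$ and

$$\big|\hat H_\omega/\hat S_\omega-\mathcal E(x_\omega)\big|\le2\lambda a/\hat S_\omega\le\eta_1.$$

The smallest estimated quotient is therefore within $2\eta_1=\Delta/(160q_2)$ of $E_0$, and its vector has energy at most $E_0+3\eta_1$. Use this vector as the second reference, and the quotient, clipped to $[-\lambda,\lambda]$, as the trial energy. Both meet the hypotheses of the second sweep.

With neither sweep normalized, the final vector has coefficient norm at most 4 and squared norm at least $\gamma^2/128$. The same estimator with $a=\gamma^2\epsilon/(512\lambda)$ gives its energy within $\epsilon$, with failure probability at most $1/40$. The two shot counts add to Eq. (7), and the four failure probabilities add to at most $0.1$. ∎

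## Appendix F: Realization of the pool by UCC rotations

Up to a constant, a real electronic Hamiltonian is a positive combination of operators of two kinds. For a generalized single or double excitation string $T$, these are $B=\pm(T+T^\dagger)$ if $T$ is off-diagonal and $B=\pm T$ if it is diagonal. In both cases $B^3=B$, and $B^2$ is a diagonal projector on at most four spin orbitals. Hence

$$P^\pm=B\pm(1-B^2)$$

are number-conserving reflections with $B=(P^++P^-)/2$. This gives Eq. (1) without increasing the sum of the coefficients. Moreover, $e^{-i\theta P^\pm}=e^{-i\theta B}e^{\mp i\theta(1-B^2)}$.

To obtain real rotations, we adapt the standard real encoding and multiple-control constructions [23]. Add three spectator spin orbitals $f_1,f_2,f_3$ that share one electron and on which $H$ acts trivially. Put

$$J=f_2^\dagger f_1-f_1^\dagger f_2,\qquad J'=f_3^\dagger f_1-f_1^\dagger f_3.$$

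Encode $\psi$ as $\operatorname{Re}\psi\otimes|1\rangle+\operatorname{Im}\psi\otimes|2\rangle$. This preserves norms and energies, and $J$ acts as multiplication by $i$. The phase of a coefficient becomes one rotation $e^{\varphi J}$. It remains to realize $e^{\varphi JB}$ and $e^{\varphi J(1-B^2)}$.

For an occupation number $n_\alpha$, both $Jn_\alpha$ and $J'n_\alpha$ are real generalized double generators. Since $e^{\pi J'}Je^{-\pi J'}=-J$, any product $\Pi$ of system occupation numbers satisfies

$$e^{\varphi J\Pi n_\alpha}=e^{\varphi J\Pi/2}\,e^{\pi J'n_\alpha}\,e^{-\varphi J\Pi/2}\,e^{-\pi J'n_\alpha},$$

as one checks separately for $n_\alpha=0$ and $n_\alpha=1$. Every diagonal generator needed is $J$ times a polynomial in at most four occupation numbers. By induction, its exponential takes a constant number of real rotations.

For off-diagonal $T$, choose $\alpha$ with $[n_\alpha,T]=T$ and set $C=e^{\pi Jn_\alpha/2}$. On the encoded space, $CTC^{-1}=JT$ and $CT^\dagger C^{-1}=-JT^\dagger$. Therefore

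$$e^{\varphi J(T+T^\dagger)}=C\,e^{\varphi(T-T^\dagger)}\,C^{-1},$$

which takes three real rotations. All upper bounds thus hold, up to constant factors, for the real generalized spin-orbital UCC pool.
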